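\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{A short proof of the Zeng--Zu theorem\\ on graph decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a multigraph in which no edge of a quadrilateral lies on a triangle or on a second quadrilateral, and let $\mu_G(v)$ be the largest multiplicity of an edge at $v$. Zeng and Zu proved that if $a,b$ are integer functions with values at least two and $d_G\ge a+b+2\mu_G-3$, then $V(G)$ splits into nonempty sets $X,Y$ with $d_X\ge a$ on $X$ and $d_Y\ge b$ on $Y$. We give a short, self-contained proof. The usual extremal argument is used once, to obtain a rule for exchanging vertices. The rest consists of applying this rule around a vertex and then around a triangle.
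\end{abstract}

\section{Introduction}

Our graphs are finite and loopless, and they may have parallel edges. For a vertex $v$ of a graph $G$ and a set $X\subseteq V(G)$, let $d_X(v)$ count the edges from $v$ to $X\setminus\{v\}$. We write $d_G(v)$ for the degree of $v$ and $N_G(v)$ for its set of neighbors. The number of edges between $u$ and $v$ is $\mu_G(u,v)$, and $\mu_G(v)=\max_{u\ne v}\mu_G(u,v)$. Triangles and quadrilaterals are always taken in the underlying simple graph, and we refer to both as \emph{short cycles}. Let $\mathbb N=\{0,1,2,\dots\}$.

Given $a,b:V(G)\to\mathbb N$, a partition $(X,Y)$ of $V(G)$ into two nonempty sets is \emph{$(a,b)$-feasible} if $d_X\ge a$ on $X$ and $d_Y\ge b$ on $Y$. The basic result on such partitions settled a conjecture of Thomassen \cite{Tho}.

\begin{theorem}[Stiebitz \cite{Sti}]
A simple graph $G$ has an $(a,b)$-feasible partition whenever $a,b:V(G)\to\mathbb N$ satisfy $d_G\ge a+b+1$.
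\end{theorem}

Smaller degrees suffice when short cycles are restricted. Kaneko \cite{Kan} saved one for triangle-free graphs, and Diwan \cite{Diw} saved two for graphs of girth at least five. Both worked with constant functions; see \cite{BTV} for variable ones. Diwan's hypothesis was later weakened in two directions.

\begin{theorem}[Liu and Xu \cite{LX17}; Ma and Yang \cite{MY}]\label{simple}
Let $G$ be a simple graph that either has no triangle and no two quadrilaterals with a common edge, or has no quadrilateral. If $a,b:V(G)\to\mathbb N\setminus\{0,1\}$ satisfy $d_G\ge a+b-1$, then $G$ has an $(a,b)$-feasible partition.
\end{theorem}

Schweser and Stiebitz \cite{SS} took up the problem for graphs with parallel edges, and Liu and Xu \cite{LX21} extended the first alternative of Theorem \ref{simple} to that setting. The next theorem contains this extension as well as Theorem \ref{simple}.

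\begin{theorem}[Zeng and Zu \cite{ZZ}]\label{main}
Let $G$ be a graph in which no quadrilateral has an edge in common with a triangle or with another quadrilateral. If $a,b:V(G)\to\mathbb N\setminus\{0,1\}$ satisfy
\[
d_G(x)\ge a(x)+b(x)+2\mu_G(x)-3\qquad\text{for all }x\in V(G),
\]
then $G$ has an $(a,b)$-feasible partition.
\end{theorem}

For simple graphs, Furuya and Maezawa \cite{FM} obtained a version in which overlapping short cycles are allowed at the cost of larger degrees on them; we know this result through the account in \cite{WLWS}. To our knowledge, the proof in \cite{ZZ} is the only one of Theorem \ref{main} in full. It runs through fourteen claims and two main cases, and it tracks exact degrees and multiplicities in a succession of auxiliary partitions.

In this paper, we give a much shorter proof. We work with two extremal partitions at once, which differ by interchanging the ends of one edge, and call this object a \emph{pivot}. Pivots obey an exchange rule in which multiplicities play no part (Claim \ref{rule}). Applying the rule repeatedly with one end of the edge fixed gives Claims \ref{star} and \ref{one}, the main new step, which replaces most of the case analysis. The edge is then forced onto a triangle, and turning it around this triangle produces a $K_{2,3}$.

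Several ingredients come from earlier work. The choice of an extremal partition goes back to Stiebitz \cite{Sti}, and we use it in the form found in \cite{MY,SS,ZZ}. Swapping two vertices of small degree and examining the new partition is the method of \cite{Diw,MY,ZZ}. In particular, Claim \ref{swap} is essentially Claims 3.2, 3.3 and 3.5 in the arXiv version of \cite{ZZ}. Our last configuration, a triangle with three pendant edges, also occurs in Case 1 there. Everything we use is proved below.

\section{Notations and Propositions}

We abbreviate $X\cup\{x\}$ and $X\setminus\{x\}$ to $X+x$ and $X-x$, and write $x\sim y$ when $x$ and $y$ are adjacent. Let $f:V(G)\to\mathbb N$. Following \cite{ZZ}, a nonempty set $X$ is \emph{$f$-feasible} if $d_X\ge f$ on $X$, and \emph{$f$-nice} if $d_X\ge f+\mu_G-1$ on $X$. A vertex $x\in X$ is \emph{$f$-low in $X$} if $d_X(x)<f(x)$. Note that $x$ stays $f$-low when other vertices are deleted from $X$ and when non-neighbors of $x$ are added to $X$.

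\begin{proposition}[Stiebitz \cite{Sti}]\label{pair}
Suppose that $d_G\ge a+b-1$. If some $a$-feasible set is disjoint from some $b$-feasible set, then $G$ has an $(a,b)$-feasible partition.
\end{proposition}

\begin{proof}
Keep the $b$-feasible set $Y$ fixed, and take a maximal $a$-feasible set $X$ disjoint from it. Each $v\notin X\cup Y$ has $d_X(v)\le a(v)-1$, so it has at least $b(v)$ edges to $V(G)\setminus X$. Hence $V(G)\setminus X$ is $b$-feasible.
\end{proof}

If two triangles have a common edge, then their other edges form a quadrilateral. So the hypothesis on $G$ in Theorem \ref{main} amounts to the following:
\begin{equation}\label{short}
\text{every edge lies on at most one short cycle.}
\end{equation}

\begin{proposition}\label{small}
Let $G$ satisfy \eqref{short} and let $c\in V(G)$. If $K\subseteq V(G)-c$ induces a connected subgraph and has at most one vertex outside $N_G(c)$, then $|K|\le3$.
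\end{proposition}

\begin{proof}
Otherwise $G[K]$ contains a tree on four vertices, at least three of which are adjacent to $c$. The tree is a path or a star, so one of these three, say $x$, is within distance two of the other two in the tree. The two paths from $x$ close up through $c$ into two short cycles containing the edge $cx$.
\end{proof}

Finally, for $X\subseteq V(G)$ and $Y=V(G)\setminus X$, we use the standard weight
\[
\omega(X,Y)=|E(G[X])|+|E(G[Y])|+\sum_{x\in X}b(x)+\sum_{y\in Y}a(y).
\]
Moving a vertex $u$ from $X$ to $Y$ changes it by $d_Y(u)-d_X(u)+a(u)-b(u)$.

\section{Proof of Theorem \ref{main}}

Suppose that $G,a,b$ form a counterexample, and write $V=V(G)$ and $\mu=\mu_G$. All degrees are positive, so $\mu\ge1$. After increasing $a$, we may assume that the degree condition holds with equality everywhere. Thus
\begin{equation}\label{deg}
d_G=\alpha+\beta-1,\qquad\text{where }\alpha=a+\mu-1\text{ and }\beta=b+\mu-1.
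\end{equation}
By Proposition \ref{pair}, every $a$-feasible set meets every $b$-feasible set. Nice sets are feasible. Moreover, if an $a$-nice set and a $b$-nice set had exactly one common vertex $x$, then $d_G(x)\ge\alpha(x)+\beta(x)$. Hence
\begin{equation}\label{two}
\text{an $a$-nice set and a $b$-nice set have at least two common vertices.}
\end{equation}

Call a pair $(X,Y)$ with $Y=V\setminus X$ \emph{meager} if $X$ has no $a$-nice subset and $Y$ has no $b$-nice subset. Since $V$ is both $a$-nice and $b$-nice, a meager pair is a partition into nonempty sets. There is at least one. Indeed, take a maximal set $X$ with no $a$-nice subset, and a vertex $x\notin X$. Then $X+x$ has an $a$-nice subset, so $V\setminus X$ has no $b$-nice subset by \eqref{two}. Let $\mathscr P$ be the family of meager partitions of maximum weight.

Let $uv$ be an edge, and let $A,B$ be disjoint sets with union $V\setminus\{u,v\}$. We call $(A,uv,B)$ a \emph{pivot}, with \emph{first part} $A$ and \emph{second part} $B$, if
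\begin{itemize}
\item both $(A+u,B+v)$ and $(A+v,B+u)$ belong to $\mathscr P$, and
\item $A+u+v$ has an $a$-nice subset and $B+u+v$ has a $b$-nice subset.
\end{itemize}
The order of $u$ and $v$ is immaterial. From now on, \emph{low} means $a$-low on the first side of a partition or pivot, and $b$-low on the second side. Each claim below has a mirror image, obtained by interchanging the two sides together with $a$ and $b$, and we use both forms.

\begin{claim}\label{swap}
Let $(X,Y)\in\mathscr P$, let $u$ be low in $X$, and let $v\in Y$ satisfy $d_Y(v)<\beta(v)$. Then $u\sim v$, $d_X(u)=a(u)-1$, and $(X-u,uv,Y-v)$ is a pivot.
\end{claim}

\begin{proof}
Put $\sigma=\alpha(u)-d_X(u)\ge\mu(u)$ and $\tau=\beta(v)-d_Y(v)\ge1$. By \eqref{deg}, moving $u$ to $Y$ increases $\omega$ by $2\sigma-1>0$, and moving $v$ to $X$ increases it by $2\tau-1>0$. Neither result is meager, so $Y+u$ has a $b$-nice subset and $X+v$ has an $a$-nice subset. Now $X-u+v$ meets $Y+u$ only in $v$, and $Y-v+u$ meets $X+v$ only in $u$. So $(X-u+v,Y-v+u)$ is meager by \eqref{two}. Its weight is
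\[
\omega(X,Y)+2\bigl(\sigma-\mu(u,v)\bigr)+2(\tau-1).
\]
Both added terms are nonnegative, so both vanish. Hence this partition is in $\mathscr P$, and $\sigma=\mu(u,v)=\mu(u)$. The claim follows.
\end{proof}

Pivots therefore exist. A member $(X,Y)$ of $\mathscr P$ is not $(a,b)$-feasible, so one side, say $X$, has a low vertex, and a suitable $v$ exists because $Y$ is not $b$-nice. The next claim contains all that we need to know about them.

\begin{claim}\label{rule}
Let $(A,uv,B)$ be a pivot.
\begin{enumerate}
\item[(i)] Every nonempty subset of $A$ has a vertex that is low in it.
\item[(ii)] Every vertex of $A+v$ has a neighbor in $A+v$. In particular, $A\ne\emptyset$.
\item[(iii)] If $x$ is low in $A$ and $x\not\sim v$, then $x\sim u$ and $(A-x+v,ux,B)$ is a pivot.
\end{enumerate}
\end{claim}

\begin{proof}
Since $B+u+v$ contains a $b$-feasible set, $A$ contains no $a$-feasible set. This is (i). The set $A+u+v$ has an $a$-nice subset and $A+v$ has none, so $d_{A+v}(u)\ge\alpha(u)$, and thus $d_{B+u}(u)<\beta(u)$. Hence Claim \ref{swap} applies to $(A+v,B+u)$, any low vertex $x$ of $A+v$, and $u$. It gives $d_{A+v}(x)=a(x)-1\ge1$, which proves (ii). It also gives (iii), since the vertex $x$ there is low in $A+v$.
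\end{proof}

We call the operation in (iii) \emph{exchanging $x$ for $v$}. Note that (iii) also says that a low vertex of either part is adjacent to $u$ or to $v$. A sequence $x_1,\dots,x_k$ of distinct vertices \emph{peels} a part $A$ if each $x_i$ is low in $A\setminus\{x_1,\dots,x_{i-1}\}$.

\begin{claim}\label{star}
Let $(A,cr,B)$ be a pivot. Suppose that $p_1,\dots,p_k$ peels $A$, that $q_1,\dots,q_\ell,z$ peels $B$ (where $\ell\ge0$), and that $z\not\sim c$. Let $H=\{p_1,\dots,p_k,r,q_1,\dots,q_\ell,z\}$, and let $K$ be the vertex set of the component of $G[H]$ containing $z$. Then $|K|\ge k+2$.
\end{claim}

\begin{proof}
Suppose that $|K|\le k+1$. Put $L=H\setminus K$, so that no edge joins $K$ to $L$. Let $v_1,\dots,v_m$ be the terms of $r,q_1,\dots,q_\ell$ that lie in $K$, in this order. At most $k-m$ of $p_1,\dots,p_k$ lie in $K$, so at least $m$ lie in $L$. Let $u_1,\dots,u_m$ be the first $m$ of the latter. We keep $c$ on the edge of the pivot and call the other end its \emph{partner}. For $i=1,\dots,m$ in turn,
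\begin{enumerate}
\item[(a)] exchange $v_i$ for the partner, unless $v_i=r$, when $v_i$ is already the partner;
\item[(b)] exchange $u_i$ for $v_i$.
\end{enumerate}

These exchanges are allowed. When (a) is carried out, the partner lies in $L$. The second part has gained only vertices of $L$, and it has lost every $q_j\in K$ that precedes $v_i$. Since $v_i$ has no neighbor in $L$, it is low in this part and not adjacent to the partner. Likewise, at (b) the first part has gained only vertices of $K$ and has lost every $p_j\in L$ that precedes $u_i$. Since $u_i$ has no neighbor in $K$, it is low in this part and not adjacent to $v_i$.

At the end the partner lies in $L$, even if $m=0$. The argument for (a) shows that $z$ is then low in the second part and not adjacent to the partner. As $z\not\sim c$, this contradicts Claim \ref{rule}(iii).
\end{proof}

\begin{claim}\label{one}
Let $(A,cr,B)$ be a pivot, and let $p\sim c$ be low in $A$. Then $B\not\subseteq N_G(c)$, and no low vertex of $A-p$ is adjacent to $c$.
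\end{claim}

\begin{proof}
At least $b(p)+2\mu(p)-2>\mu(p)$ edges at $p$ leave $A$, so $p$ has a neighbor $q\in B+r$. By Claim \ref{rule}(ii), $q$ has a neighbor $q'\in B+r$. If $B\subseteq N_G(c)$, then $cqp$ and $cqq'$ are triangles, contrary to \eqref{short}. This proves the first assertion.

By Claim \ref{rule}(i), we can peel $B$ until we first reach a vertex $z\not\sim c$. If $p'\sim c$ is low in $A-p$, then Claim \ref{star} with the sequence $p,p'$ gives a connected set of at least four vertices, all but $z$ adjacent to $c$. This contradicts Proposition \ref{small}.
\end{proof}

Call a pivot \emph{triangular} if a low vertex of one of its parts is adjacent to both ends of its edge. This vertex, unique by \eqref{short}, is the \emph{apex}.

\begin{claim}\label{exists}
There is a triangular pivot.
\end{claim}

\begin{proof}
We first find a pivot in which one end of the edge has a low neighbor in each part. Take any pivot $(A,uv,B)$, with $x$ low in $A$ and $y$ low in $B$. We may assume that $x\sim u$, $x\not\sim v$, $y\sim v$ and $y\not\sim u$, as otherwise we are done. Exchanging $x$ for $v$ gives the pivot $(A-x+v,ux,B)$, so $y\sim x$. By Claim \ref{rule}(i) and (ii), $A-x$ is nonempty and has a low vertex $x'$, and $x'\not\sim u$ by Claim \ref{one}. If $x'\not\sim v$, then $x'$ is low in $A-x+v$. Hence $x'\sim x$, and $x$ is the required end in the new pivot. If $x'\sim v$, then $x'\not\sim x$, since $uv$ already lies on the quadrilateral $uvyx$. Hence $x'$ is low in $A$, and $v$ is the required end in the old pivot.

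So let $(A,cr,B)$ be a pivot with neighbors $p,q$ of $c$ that are low in $A,B$, respectively. By Claim \ref{one}, the sets $A-p$ and $B-q$ are nonempty, and they have low vertices $z'$ and $z$, neither adjacent to $c$. Suppose that $p,q,r$ are pairwise nonadjacent. Claim \ref{star} with $k=1$ shows that each of $z,z'$ is adjacent to at least two of them. Then one of the edges $cp,cq,cr$ lies on a quadrilateral through $z$ and on another through $z'$, contrary to \eqref{short}. So two of $p,q,r$ are adjacent. If $r\sim p$ or $r\sim q$, then our pivot is triangular. Otherwise $p\sim q$, and exchanging $p$ for $r$ gives a triangular pivot with apex $q$.
\end{proof}

\begin{claim}\label{turn}
Let $(A,t_1t_2,B)$ be a triangular pivot with apex $t_3\in A$.
\begin{enumerate}
\item[(i)] $B$ has exactly two low vertices, $r_1\sim t_1$ and $r_2\sim t_2$. The set $B-r_1-r_2$ is nonempty, and each vertex that is low in it is adjacent to both $r_1$ and $r_2$.
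\item[(ii)] For $\{i,j\}=\{1,2\}$, the triple $(A-t_3+r_i,\,t_it_3,\,B-r_i+t_j)$ is a triangular pivot with apex $t_j$, and $r_i$ is low in its first part.
\end{enumerate}
\end{claim}

\begin{proof}
By \eqref{short}, a vertex outside the triangle $t_1t_2t_3$ has at most one neighbor on it, and outside neighbors of different vertices of the triangle are nonadjacent. We use these two facts freely. Let $r_1$ be low in $B$, say with $r_1\sim t_1$. Exchanging $r_1$ for $t_2$ and then $t_3$ for $r_1$ gives the pivot
\[
\Pi=(A-t_3+r_1,\;t_1t_3,\;B-r_1+t_2).
\]

(i) By Claim \ref{rule}(ii), $r_1$ has a neighbor in $B$, so $B-r_1\ne\emptyset$. Let $y$ be any low vertex of $B-r_1$. Then $y\not\sim t_1$ by Claim \ref{one}. If also $y\not\sim t_2$, then $y$ is low in the second part of $\Pi$, so $y\sim t_3$. Thus $y$ is adjacent to $t_2$ or $t_3$, and therefore $y\not\sim r_1$. It follows that $y$ is low in $B$, which forces $y\sim t_2$. By Claim \ref{one}, at most one low vertex of $B$ is adjacent to $t_2$. Hence $B-r_1$ has a unique low vertex $r_2$, and the low vertices of $B$ are exactly $r_1$ and $r_2$. By symmetry, $r_1$ is the unique low vertex of $B-r_2$.

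The neighbor of $r_1$ in $B$ is not $r_2$, so $B-r_1-r_2\ne\emptyset$. A low vertex of this set must be adjacent to $r_2$, or else it would be a second low vertex of $B-r_1$. In the same way it is adjacent to $r_1$.

(ii) By symmetry, let $i=1$. The second part of $\Pi$ has a low vertex, and this vertex is adjacent to $t_1$ or $t_3$. If it were not $t_2$, it would be low in $B-r_1$ and hence equal to $r_2$, which is adjacent to neither. So $\Pi$ is triangular with apex $t_2$. By the mirror image of (i), some neighbor of $t_1$ is low in $A-t_3+r_1$. By Claim \ref{one}, no neighbor of $t_1$ is low in $A-t_3$, so this neighbor is $r_1$.
\end{proof}

We can now finish the proof. By Claim \ref{exists} and symmetry, there is a triangular pivot $\Pi_1=(A,t_1t_2,B)$ with apex $t_3\in A$. Let $r_1,r_2$ be as in Claim \ref{turn}(i), and call the operation in Claim \ref{turn}(ii) \emph{turning at $r_i$}. Turning $\Pi_1$ at $r_1$ gives a triangular pivot $\Pi_2$. The low vertices of its first part are $r_1$ and a neighbor $r_3\in A-t_3$ of $t_3$. By \eqref{short}, the vertices $r_1,r_2,r_3$ are pairwise nonadjacent. Put $A_0=A-t_3-r_3$ and $B_0=B-r_1-r_2$. Turn $\Pi_2$ at $r_3$ to get $\Pi_3$, and turn $\Pi_3$ at $r_2$ to get $\Pi_4$:
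\[
\begin{array}{c|ccc|c|c}
 &\text{first part}&\text{edge}&\text{second part}&\text{apex}&\text{low opposite the apex}\\ \hline
\Pi_1&A_0+t_3+r_3&t_1t_2&B_0+r_1+r_2&t_3&r_1,\ r_2\\
\Pi_2&A_0+r_1+r_3&t_1t_3&B_0+t_2+r_2&t_2&r_1,\ r_3\\
\Pi_3&A_0+t_1+r_1&t_2t_3&B_0+r_2+r_3&t_1&r_2,\ r_3\\
\Pi_4&A_0+r_1+r_2&t_1t_2&B_0+t_3+r_3&t_3&r_1,\ r_2
\end{array}
\]
To check the last column for $\Pi_3$, note that $r_3$ is low by Claim \ref{turn}(ii), and that $r_2$ is low because it is low in $\Pi_1$ and $r_2\not\sim r_3$. Similarly, in $\Pi_4$ the vertex $r_2$ is low by Claim \ref{turn}(ii), and $r_1$ is low because it is low in $\Pi_2$ and $r_1\not\sim r_2$.

By Claim \ref{turn}(i), the sets $A_0$ and $B_0$ are nonempty, so they have low vertices $z'$ and $z$. Applying Claim \ref{turn}(i) to $\Pi_1$ and $\Pi_3$ shows that $z$ is adjacent to $r_1,r_2,r_3$. Applying it to $\Pi_2$ and $\Pi_4$ shows the same for $z'$. Hence the edge $zr_1$ lies on the two quadrilaterals $zr_1z'r_2$ and $zr_1z'r_3$. This contradicts \eqref{short} and proves Theorem \ref{main}. \qed

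\end{document}
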